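# Reality in groups of type $G_2$ over every field, and its failure in the other exceptional types

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all non-real elements in a group of type $G_2$ over an arbitrary field, including imperfect fields of characteristic 2 and 3. Every other element is a product of two involutions. We then show that $G_2$ is the only exceptional type with this property: over $\mathbb Q(t)$, each split adjoint group of type $F_4$, $E_6$, $E_7$ or $E_8$ contains a semisimple element that is conjugate to its inverse but is not a product of two involutions.

## 1. Introduction

An *involution* is an element $x$ with $x^2=1$. We say that $x$ *reverses* $g$ if $xgx^{-1}=g^{-1}$. For an algebraic group $G$ over $k$, an element $g\in G(k)$ is *real* if some element of $G(k)$ reverses it. It is *strongly real* if some involution of $G(k)$ reverses it, or equivalently if it is a product of two involutions of $G(k)$. Put $p=\operatorname{char}k$.

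### Previous results

Let $G$ have type $G_2$, and suppose $p\ne2$.

* Wonenburger [W2] proved that an octonion automorphism stabilizing a quaternion subalgebra is strongly real. By [W2] and Neumann [N], every element of $G(k)$ is a product of three involutions.
* Singh and Thakur [ST1] proved that real semisimple elements are strongly real. They also found norm obstructions to reality and examples of non-real elements.
* The strongest general result I know is [ST2, Theorem A.1.4]. It says that all real elements are strongly real if $p\neq2$, and that all unipotent elements are strongly real if $p\ne2,3$.

In characteristic 2, involutions were classified by Hutchens and Schwartz [HS]. Over finite fields, reality can be read from the known character tables.

For other types, let $G$ be adjoint with $-1$ in its Weyl group, over a perfect field with $p\ne 2$. Then real *strongly regular* elements are strongly real, and all semisimple elements are strongly real if $\operatorname{cd}k\le1$ [ST2, §2]. Bose [B] studied type $F_4$, proving in particular that every element of the compact group is strongly real.

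### New results

Write $G=\operatorname{Aut}(C)$ with $C$ an octonion algebra over $k$. For $g\in G(k)$ put $C_g=\ker(g-1)^8$.

Suppose $\dim C_g=2$. We shall see in §2 that $L=C_g$ is a quadratic étale algebra fixed pointwise by $g$, and that $V=L^\perp$ is a free $L$-module of rank 3 with a canonical determinant $\psi$. Put $E=L[g]\subset\operatorname{End}_L(V)$. Call $g$ *cyclic* if $\dim C_g=2$ and $V=Ev$ for some $v$. In that case define
$$\delta(g)=\psi(g^{-1}v,\,v,\,gv)\ \in\ L^\times/k^\times N_{E/L}(E^\times).$$
Replacing $v$ by $ev$ multiplies the determinant by $N_{E/L}(e)$, so $\delta(g)$ is well defined. Clearly $\delta(g)^3=1$.

For split $G$, let $\alpha$ and $\beta$ be the short and long simple roots, with root elements normalized as in §4. Put $\wp(k)=\{s^3-s:s\in k\}$.

**Theorem A.** *Let $G$ be a group of type $G_2$ over any field $k$. An element $g\in G(k)$ is strongly real except in the following two cases, in which it is not real:*

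**(a)** *$g$ is cyclic and $\delta(g)\ne1$;*

**(b)** *$p=3$, $G$ is split, and $g$ is conjugate in $G(k)$ to $x_\alpha(1)x_\beta(1)x_{3\alpha+\beta}(c)$ with $c\notin\wp(k)$.*

*In particular, every real element of $G(k)$ is strongly real.*

Compared with [ST2], this removes the last hypothesis on the field and decides reality for every element. Case (b) shows exactly when the assertion about unipotent elements in [ST1, Theorem 6.3] fails in characteristic 3.

**Corollary B.** *Let $G$ be of type $G_2$ over any field $k$, and let $g\in G(k)$.*

1. *The element $g$ is a product of three involutions of $G(k)$.*
2. *If $g$ is real over a finite extension of degree prime to 3, then it is strongly real over $k$.*
3. *$G(k)$ has an element that is neither real nor semisimple if and only if $G$ is split and $k$ has a cyclic cubic field extension.*
4. *If $k$ is a global field and $g$ is real over every completion, then it is strongly real over $k$.*

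Part 1 is new only for $p=2$.

The authors of [ST1] proposed to pursue these questions for exceptional groups in general. Their theorem fails in every other exceptional type.

**Theorem C.** *Let $k_0$ be a Hilbertian field of characteristic not 2 with a quaternion division algebra in which $-1$ is a reduced norm. Let $k_0(t)\subset k\subset k_0((t))$. Let $G$ be the split adjoint group of type $F_4$, $E_6$, $E_7$ or $E_8$. Then $G(k)$ contains a semisimple element that is real but not strongly real.*

One may take $k_0=\mathbb Q$, with the algebra $(2,3)$ and its element $1+\sqrt2$. One may also take $k_0=\mathbb C(x,y)$, with the algebra $(x,y)$. Thus the hypothesis "strongly regular" in [ST2] cannot be weakened to "semisimple" in types $F_4$, $E_7$ or $E_8$.

## 2. Preliminaries on octonions

Let $q$ be the norm of $C$ and $q(x,y)$ its polar form, which is nondegenerate. We use two standard descriptions, valid in all characteristics.

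**Quaternion subalgebras** [SV, §2.1]. If $D\subset C$ is a quaternion subalgebra, then $C=D\oplus D\ell$ for an anisotropic $\ell\in D^\perp$. The automorphisms stabilizing $D$ are the maps
$$[a,b]\colon x+y\ell\mapsto axa^{-1}+(bya^{-1})\ell,\qquad a,b\in D^\times,\quad q(a)=q(b).$$
The map $(a,b)\mapsto[a,b]$ is a homomorphism, and $[c,c]=1$ for $c\in k^\times$.

**Quadratic étale subalgebras** ([T]; see [GPR, Ch. IV] for all characteristics). If $L\subset C$ is quadratic étale, then $V=L^\perp$ is a free $L$-module of rank 3. It carries a nondegenerate hermitian form $h$ with $h(v,v)=q(v)$, and an isomorphism $\psi\colon\bigwedge^3_LV\to L$. The product on $C=L\oplus V$ is
$$(a,v)(b,w)=(ab-h(v,w),\ aw+\bar bv+v\times w),\qquad h(u,v\times w)=\psi(u,v,w).$$
Hence the automorphisms trivial on $L$ form $SU(V,h)$. Those inducing conjugation on $L$ correspond to the semilinear bijections $x$ of $V$ satisfying
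$$h(xv,xw)=\overline{h(v,w)},\qquad \psi(xu,xv,xw)=\overline{\psi(u,v,w)}.\tag{1}$$

If $v\in V$ is anisotropic, then $L\oplus Lv$ is a quaternion subalgebra. Over $\bar k$, the idempotents of $L$ split $V$ as $V_1\oplus V_2$. The group $SU(V,h)$ becomes $SL(V_1)$, and $V_2$ is the dual module.

We also need an elementary observation.

> $(*)$ A multiset of three nonzero scalars that has product 1 and is stable under inversion contains 1.

Indeed, the entries other than $\pm1$ cancel in pairs. The remaining entries are odd in number and have product 1.

**Lemma 2.1.** *Let $g\in G(k)$.*

1. *$C_g$ is a composition subalgebra of dimension 2, 4 or 8. It is stable under every element reversing $g$.*
2. *Suppose $g$ stabilizes a quadratic étale subalgebra $L$ and acts nontrivially on it. If $p\neq2$, then $g$ has eigenvalue $-1$. If $p=2$, then $\dim C_g>2$.*
3. *If $\dim C_g=2$, then $g$ is trivial on $C_g$.*

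*Proof.* (1) Over $\bar k$, the space $C_g$ is the fixed algebra of the semisimple part of $g$. It is orthogonal to the other generalized eigenspaces, so it is nondegenerate. The eigenvalues of $g$ are $1,1,\lambda_1^{\pm1},\lambda_2^{\pm1},\lambda_3^{\pm1}$ with $\lambda_1\lambda_2\lambda_3=1$. This gives the dimensions. The last assertion follows from $C_g=C_{g^{-1}}$.

(2) The case $p\ne2$ is clear. Let $p=2$. Then $(g-1)^2$ vanishes on $L$, so $L\subset C_g$. Over $\bar k$, the map $g$ exchanges $V_1$ and $V_2$ and commutes with $g^2\in SL(V_1)$. So the eigenvalues of $g^2$ on $V_1$ are stable under inversion. By $(*)$, one of them is 1. Hence $g$ has eigenvalue 1 on $V$.

(3) The restriction of $g$ to $C_g$ is unipotent and has square 1. This suffices if $p\ne2$. If $p=2$, use (2). ∎

## 3. Elements that are not unipotent

The first lemma extends Wonenburger's theorem to all characteristics.

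**Lemma 3.1.** *An automorphism stabilizing a quaternion subalgebra $D$ is strongly real.*

*Proof.* Write it as $[a,b]$. Its inverse is $[\bar a,\bar b]$.

Suppose $D$ is a division algebra. Choose $j\ne0$ in $D$ orthogonal to $1,a,b$. Then $\bar j=-j$ and $j^2\in k^\times$. From $0=q(j,a)=j\bar a-aj$ we get $jaj^{-1}=\bar a$, and likewise $jbj^{-1}=\bar b$. So $[j,j]$ is an involution reversing $[a,b]$.

Suppose $D=M_2(k)$. For each $a\in D$ there is $j_a$ with $j_a^2=1$, $\det j_a=-1$ and $j_aaj_a^{-1}=\bar a$. This is clear for scalar $a$. Otherwise, after a change of basis, take
$$a=\begin{pmatrix}0&-d\\1&s\end{pmatrix},\qquad j_a=\begin{pmatrix}1&s\\0&-1\end{pmatrix}.$$
Then $[j_a,j_b]$ is an involution reversing $[a,b]$. ∎

This settles the case $\dim C_g=4$. For the rest of this section, let $L=C_g$ have dimension 2.

**Lemma 3.2.** *If $g$ is not cyclic, then it is strongly real.*

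*Proof.* A non-cyclic operator on a three-dimensional vector space has a rational eigenspace of dimension at least 2. If $L$ is a field, apply this to $V$. If $L=k\times k$, apply it to $V_1$ and $V_2$, which are dual and hence both non-cyclic.

In either case there is $\lambda\in L$ such that $\ker(g-\lambda)\subset V$ has $k$-dimension at least 4. Since $V$ is a nondegenerate quadratic space of dimension 6, this kernel contains an anisotropic vector $v$. Then $g$ stabilizes $L\oplus Lv$, and Lemma 3.1 applies. ∎

The next proof is a coordinate-free version of the matrix argument in [ST1, §6].

**Proposition 3.3.** *Let $g$ be cyclic. Every element of $G(k)$ reversing $g$ is an involution. Such an element exists if and only if $\delta(g)=1$.*

*Proof.* Let $V=Ev$. Write $N=N_{E/L}$ and $\Delta=\psi(g^{-1}v,v,gv)\in L^\times$. The adjoint involution $\sigma$ of $h$ conjugates $L$ and sends $g$ to $g^{-1}$. It therefore preserves $E$, and $N(\sigma e)=\overline{N(e)}$.

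A reverser $x$ stabilizes $L$. If it were trivial on $L$, then $g$ and $g^{-1}$ would be conjugate in $SL(V_1)$. By $(*)$, $g$ would have eigenvalue 1 on $V$, contradicting $C_g=L$. So $x$ is semilinear on $V$.

The semilinear bijections of $V$ reversing $g$ are exactly the maps
$$x_u(ev)=u\,\sigma(e)\,v\qquad(e\in E),$$
with $u\in E^\times$. We have
$$h\bigl(x_u(ev),x_u(fv)\bigr)=h\bigl(u\sigma(u)fv,\ ev\bigr).$$
So the first condition in (1) says $u\sigma(u)=1$. It implies $x_u^2=1$, which proves the first assertion.

The second condition can be tested on the basis $g^{-1}v,v,gv$. Its image is $ugv,uv,ug^{-1}v$, so the condition says $-N(u)\Delta=\bar\Delta$. Thus $g$ is real if and only if some $u\in E$ satisfies
$$u\sigma(u)=1,\qquad N(-u)=\bar\Delta/\Delta.$$
If $\Delta=cN(e)$ with $c\in k^\times$, take $u=-\sigma(e)/e$. Conversely, given $u$, we have $N(-u\Delta)=\Delta\cdot(\Delta\bar\Delta)$. Hence $\Delta\in k^\times N(E^\times)$. ∎

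## 4. Unipotent elements

Over an imperfect field, a unipotent element need not lie in a Borel subgroup defined over the field. The next lemma deals with this difficulty.

**Lemma 4.1.** *If $g\in G(k)$ is unipotent and $g^2\ne1$, then $G$ is split and $g$ lies in a Borel $k$-subgroup.*

*Proof.* Put $\nu=g-1$, and let $m$ be maximal with $\nu^m\ne0$. Then $m\ge1$, and $m\ge2$ if $p=2$. Choose $v\in\operatorname{im}\nu^{m-1}$ with $w=\nu v\ne0$. Then $gw=w$.

Fixed vectors are orthogonal to $\operatorname{im}\nu$. Thus $q(1,w)=0$ and $2q(w)=q(w,w)=0$. If $p=2$, then $v\in\operatorname{im}\nu$, and $q(v+w)=q(v)$ gives $q(w)=-q(v,w)=0$. So $q(w)=0$ in all cases, and $C$ is split.

The quadric $q=0$ in $\mathbb P(1^\perp)$ is a flag variety of $G$. The stabilizer $P$ of the line $kw$ is a parabolic $k$-subgroup with Levi quotient $GL_2$. The image of $g\in P(k)$ in $GL_2(k)$ is unipotent, so it lies in a Borel $k$-subgroup. The preimage of that subgroup in $P$ is a Borel $k$-subgroup of $G$. ∎

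Involutions are strongly real, and Borel $k$-subgroups are conjugate under $G(k)$. So we may assume that $G$ is split, with Borel subgroup $TU$, and consider $u\in U(k)$.

Let $Z$ be the root group of $3\alpha+2\beta$; it is central in $U$. Let $R\subset U$ be generated by the positive root groups other than that of $\alpha$. In this section these letters denote groups of $k$-points. Put
$$r(y)=x_\beta(y_0)\,x_{\alpha+\beta}(y_1)\,x_{2\alpha+\beta}(y_2)\,x_{3\alpha+\beta}(y_3).$$
Then $y\mapsto r(y)$ induces an isomorphism $k^4\cong R/Z$. With suitable signs in the root elements, the Chevalley relations [H, §33.5] give
$$x_\alpha(-s)\,r(y)\,x_\alpha(s)\equiv r(M_sy)\pmod Z,\tag{2}$$
where
$$M_sy=(y_0,\ \ y_1+sy_0,\ \ y_2+2sy_1+s^2y_0,\ \ y_3+3sy_2+3s^2y_1+s^3y_0).$$
The commutator pairing $R/Z\times R/Z\to Z\cong k$ is
$$\pm(y_0y_3'-y_3y_0')\pm3(y_1y_2'-y_2y_1').\tag{3}$$
The signs in (3) will not matter. By (2),
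$$r(w)^{-1}\,x_\alpha(a)r(y)\,r(w)\equiv x_\alpha(a)\,r(y+w-M_aw)\pmod Z.\tag{4}$$

**Lemma 4.2.** *Let $p\ne2$, and let $t\in T$ be an involution. If $tu^{-1}t$ is conjugate to $u$ in $U$, then $u$ is strongly real.*

*Proof.* Some $x\in tU$ reverses $u$. Then $x^2$ is unipotent and centralizes $u$. If $p>0$, a suitable odd power $x^{p^m}$ is an involution reversing $u$. If $p=0$, use $x\exp(-\tfrac12\log x^2)$. ∎

Write $u\equiv x_\alpha(a)r(y)\pmod Z$. There are three cases.

**Case 1: $a=0$.** We show that $u$ is strongly real.

Let $p=2$. If $y=0$, then $u^2=1$. Otherwise, since (3) is nondegenerate, some root group in $R$ pairs nontrivially with $y$. The conjugates of $u$ under that root group fill the coset $uZ$, which contains $u^{-1}$. Root elements are involutions, so $u$ is strongly real.

Let $p\ne2$, and suppose $y$ is not in the radical of (3). Then $uZ$ is a single $R$-class. Apply Lemma 4.2 with $\alpha(t)=1$ and $\beta(t)=-1$.

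Finally let $p\neq 2$, with $y$ in the radical. Then either $y=0$, or $p=3$ and $y_0=y_3=0$. If $y_1\ne0$, we can make $y_2=0$ by (2). So we may assume $u\in x_\gamma(b)Z$ with $\gamma\in\{\alpha+\beta,\,2\alpha+\beta\}$. The roots $\gamma$ and $3\alpha+2\beta$ form a basis of the character lattice. The involution in $T$ on which both take the value $-1$ reverses $u$.

**Case 2: $a\neq0$ and $y_0=0$.** By (4) we may also assume $y_1=0$. Then $u$ involves only the roots $\alpha$, $2\alpha+\beta$, $3\alpha+\beta$, $3\alpha+2\beta$. A representative in $G(k)$ of the reflection $s_\beta$ conjugates $u$ into $R$, and Case 1 applies.

**Case 3: $ay_0\ne0$.** Here $u$ is regular unipotent. After conjugating by $T$, we may assume $a=y_0=1$. Call such elements *normalized*.

By (3), the conjugates of $u$ under the root group of $3\alpha+\beta$ fill $uZ$. By (4), the $R$-class of a normalized element therefore corresponds exactly to the class of $y$ modulo the vectors
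$$(0,\ w_0,\ w_0+2w_1,\ w_0+3w_1+3w_2).\tag{5}$$
For $p\ne2$, let $t_0\in T$ satisfy $\alpha(t_0)=\beta(t_0)=-1$. Then $t_0u^{-1}t_0$ is normalized, with vector $M_1(1,-y_1,y_2,-y_3)$.

*Suppose $p\ne2,3$.* By (5), all normalized elements are $R$-conjugate. Lemma 4.2 shows that $u$ is strongly real.

*Suppose $p=2$.* By (5), $u$ is conjugate to
$$x_\alpha(1)\cdot\bigl(x_\beta(1)x_{2\alpha+\beta}(c)\bigr)$$
for some $c\in k$. Both factors are involutions, because the last two root elements commute.

*Suppose $p=3$.* By (5), the $R$-classes of normalized elements are classified by $c(u)=y_3-y_1$. In particular, $u$ is conjugate to $x_\alpha(1)x_\beta(1)x_{3\alpha+\beta}(c(u))$. The map $M_s$ adds $s^3-s$ to $c(u)$. So the $U$-classes are classified by $c(u)\in k/\wp(k)$. Moreover,
$$c(t_0u^{-1}t_0)=-c(u).$$
If $c(u)\in\wp(k)$, Lemma 4.2 shows that $u$ is strongly real.

Conversely, suppose $x\in G(k)$ reverses $u$. A regular unipotent element lies in a unique Borel subgroup, so $x\in TU$. Comparing the two simple root coordinates gives $x\in t_0U$. Thus $c(u)\equiv-c(u)\pmod{\wp(k)}$, and so $c(u)\in\wp(k)$.

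Together with §3, this proves Theorem A. ∎

## 5. Proof of Corollary B

**(1)** We first show that, for $p\ne2$, an automorphism $f$ with eigenvalue $-1$ is strongly real. It is not unipotent, and the case $\dim C_f=4$ is covered by Lemma 3.1. If $\dim C_f=2$, then no $\lambda_i$ equals 1, so exactly one equals $-1$. The $(-1)$-eigenspace is then a nondegenerate plane. For an anisotropic $v$ in that plane, $f$ stabilizes $C_f\oplus C_fv$, and Lemma 3.1 applies again.

Combining this with Lemma 2.1(2) and Theorem A, we see that in every characteristic an automorphism inducing conjugation on a quadratic étale subalgebra is strongly real.

In case (a), choose an anisotropic $j\in L^\perp$. The involution $\rho=[j,j]$ attached to $L\oplus Lj$ induces conjugation on $L$. So $g\rho$ is strongly real. In case (b), we may take $g\in U$. Then $gt_0$ has eigenvalue $-1$, so it is strongly real. In either case $g$ is a product of three involutions.

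**(2)** Let $g$ be real over $K$, with $n=[K:k]$ prime to 3. If $g$ is cyclic, taking norms from $L\otimes K$ to $L$ gives $\delta(g)^n=1$. Hence $\delta(g)=1$. If $p=3$ and $c=s^3-s$ with $s\in K$, taking traces gives $nc\in\wp(k)$. So neither (a) nor (b) holds.

**(3)** Suppose $g$ satisfies (a). By Galois descent, $E=F\otimes_kL$, where $F=E^\sigma$ has dimension 3. If $F$ had a factor $k$, then $N_{E/L}$ would be surjective on units. So $F$ is local. Either $F$ is a separable cubic field, in which case $g$ is semisimple, or $F\otimes\bar k$ is local.

In the second case, $g$ has a single eigenvalue on $V_1$. It is a cube root of unity different from 1. Hence $p\ne3$, and
$$L=k[\zeta]\cong k[X]/(X^2+X+1),\qquad E\cong L[X]/(X-\zeta)^3,$$
where $\zeta=\frac13\operatorname{tr}_L(g|_V)$. The element $g^3$ is unipotent and $g^6\ne1$, so $G$ is split by Lemma 4.1.

Let $L^1$ be the group of norm-one elements of $L$. The invariant $\delta(g)$ lies in
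$$L^\times/k^\times L^{\times3}\ \cong\ L^1/(L^1)^3\ \cong\ H^1(k,\mathbb Z/3).\tag{6}$$
The first isomorphism is Hilbert 90. The second comes from the Kummer sequence of the norm-one torus: its 3-torsion is $\langle\zeta\rangle$, and its $H^1$ is killed by 2. Therefore $k$ has a cyclic cubic extension.

Conversely, let $G$ be split and $p\ne3$. Embed this algebra $L$ in $C$. The space $V$ is isotropic, so $SU(V,h)$ is quasi-split and has a regular unipotent $k$-point $u$. The element $g=\zeta u$ is cyclic and not semisimple. Conjugating $g$ by $d\in U(V,h)$ multiplies $\delta(g)$ by $\det d$, which can be any element of $L^1$. Since $\bar z/z\equiv z$ modulo $k^\times L^{\times3}$, every class in (6) occurs. This proves (3) for $p\ne3$.

For $p=3$, we have just seen that the elements in (a) are semisimple. The assertion follows from (b) and Artin–Schreier theory.

**(4)** Suppose that (a) or (b) holds. By (2), we may pass to an extension of degree dividing 4. In case (a), we may thus assume that $L$ is split, and that $F$ is either a cyclic cubic field or $k[X]/(X-\omega)^3$, with $\omega\in k$ a primitive cube root of unity. Then $\delta(g)$ lies in $k^\times/N_{F/k}(F^\times)$.

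If $F$ is a field, the Hasse norm theorem gives $\delta(g)=1$. In the other case, and in case (b), the obstruction defines a cyclic cubic extension in which every place splits. There is no such extension. ∎

## 6. Proof of Theorem C

The notation of this section is independent of §§2–5. Let $Q$ be the given division algebra over $k_0$, and choose $b\in Q$ with $\operatorname{Nrd}b=-1$. Fix $i\in\bar k_0$ with $i^2=-1$. An element *inverts* a torus if it reverses all its geometric points.

**Lemma 6.1.** *Let $S\subset GL(W)$ be a torus over an infinite field $k$, whose set of weights is stable under negation. There is $g\in S(k)$ such that every element of $GL(W)$ reversing $g$ inverts $S$.*

*Proof.* Since $S(k)$ is Zariski dense, we can choose $g$ at which distinct weights take distinct values. A reverser then maps each weight space $W_\chi$ onto $W_{-\chi}$. ∎

We apply this to the adjoint representation. It therefore suffices to find **a $k$-torus in $G$ that is inverted by an element of $G(k)$ but by no involution of $G(k)$**.

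Steps 1–4 treat $F_4$, $E_7$ and $E_8$ together. We build a torus over $k_0$, twist it using $t^{1/4}$, and rule out involutions by reduction to $k_0$. Step 5 deduces the case $E_6$.

### Step 1. A subgroup and an element of order four

Regard $G$ as a group over $k_0$. It has a standard split subgroup $M$ of maximal rank, which is the image of a homomorphism $\varphi\colon\widetilde M\to G$ with central kernel. We have $\operatorname{Lie}G=\operatorname{Lie}M\oplus W$, as in the following table, which also defines integers $m$ and $d$.

| $G$ | $\widetilde M$ | $W$ | $m$ | $d$ |
|---|---|---|---|---|
| $F_4$ | $\mathrm{Spin}_9$ | spin | 3 | 3 |
| $E_7$ | $SL_2\times\mathrm{Spin}_{12}$ | standard $\otimes$ half-spin | 4 | 4 |
| $E_8$ | $\mathrm{Spin}_{16}$ | half-spin | 6 | 4 |

The kernel of $\varphi$ consists of the central elements acting trivially on $W$. Let $\varepsilon$ generate the kernel of $\mathrm{Spin}\to SO$. It acts as $-1$ on $W$. Recall that if an isometry is $-1$ on a nondegenerate subspace of dimension $2l$ and $1$ on its orthogonal complement, then its lifts to the spin group have square $\varepsilon^l$.

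Realize the spin factor as $\mathrm{Spin}(V)$, with
$$V=V_+\perp V_-\perp V_0,\qquad\dim V_\pm=m,\quad\dim V_0=d.$$
The three spaces are chosen as follows.

* $V_0$ is $Q$ with its reduced norm if $d=4$, and the subspace of pure quaternions if $d=3$.
* $V_-$ is $V_0$ with the form negated, with a hyperbolic plane added in type $E_8$.
* $V_+$ has maximal Witt index.

Then $V_-\perp V_0$ is hyperbolic, and $\mathrm{Spin}(V)$ is split, as required.

Put
$$A=\mathrm{Spin}(V_0)\cong SL_1(Q)^r,\qquad r=d-2.$$
In this group $\varepsilon=(-1,\dots,-1)$. An element of $A$ that is central in $\widetilde M$ acts trivially on $V$, so it is $1$ or $\varepsilon$. Hence $\varphi$ is injective on $A$, and we regard $A$ as a subgroup of $G$.

Let $\iota\in SO(V)$ be $1$ on $V_+$ and $-1$ on $V_-\perp V_0$. It lies in a split maximal torus. Let $\tilde\theta\in\widetilde M(\bar k_0)$ be a lift of $\iota$ to the spin group, multiplied in type $E_7$ by $\operatorname{diag}(i,-i)\in SL_2$.

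The number $(m+d)/2$ equals $3,4,5$ in the three types. So $\tilde\theta^2=\varepsilon$ in types $F_4$ and $E_8$, and $\tilde\theta^2=(-1,1)$ in type $E_7$. Thus $\tilde\theta$ has order 4 and lies in a split torus. Consequently $\theta=\varphi(\tilde\theta)$ satisfies
$$\theta=\lambda(i)\ \text{ for a $k_0$-cocharacter $\lambda$ of $M$},\qquad\theta^2=\varepsilon\ \text{ in }G.$$
Also $\theta$ centralizes $A$, because $\iota$ is scalar on $V_0$.

### Step 2. A torus with large Galois group

We claim that there is a $k_0$-linear isomorphism $B\colon V_+\to V_-$ such that the characteristic polynomial of $B^*B$ is separable with Galois group $\mathfrak S_m$. Here $B^*$ is the adjoint of $B$.

Consider the open subset of $\operatorname{Hom}(V_+,V_-)$ on which $B^*B$ has distinct nonzero eigenvalues. Ordering the eigenvalues defines an étale $\mathfrak S_m$-cover of it. Choose orthonormal bases over $\bar k_0$. By diagonalizing $B^*B$, every point of the cover can be written as
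$$\bigl(u\operatorname{diag}(z_1,\dots,z_m)\,v;\ z_1^2,\dots,z_m^2\bigr),\qquad u,v\in SO_m.$$
So the cover is geometrically irreducible. The claim follows because $k_0$ is Hilbertian.

Define a skew operator on $V_+\perp V_-$ by $Y(v,w)=(-B^*w,Bv)$. It has $2m$ distinct eigenvalues. Its centralizer $S_0$ in $SO(V_+\perp V_-)$ is a maximal torus. Over $\bar k_0$,
$$S_0=SO(P_1)\times\dots\times SO(P_m),$$
where the planes $P_j$ are the eigenspaces of $Y^2$. The Galois group permutes these planes as the full group $\mathfrak S_m$. Since $\iota Y\iota=-Y$, the element $\iota$ exchanges the two isotropic lines in each $P_j$. It therefore inverts $S_0$.

Take the preimage of $S_0$ in $\mathrm{Spin}(V_+\perp V_-)$. In type $E_7$, multiply it by the standard torus $SO_2\subset SL_2$, which $\operatorname{diag}(i,-i)$ inverts. Let $S\subset G$ be the image. This is a $k_0$-torus inverted by $\theta$.

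No weight of $W$ vanishes on $S$, since all spin coordinates of these weights are $\pm\frac12$. The roots of $M$ vanishing on $S$ are those of $A$. Also $\dim S+r=\operatorname{rank}G$. Hence
$$H:=Z_G(S)=A\cdot S.$$

**Lemma 6.2.** *If $h\in H(k_0)$ commutes with $\theta$, then $h\in A(k_0)$.*

*Proof.* Write $h=as$ over $\bar k_0$, with $a\in A$ and $s\in S$. Since $\theta h\theta^{-1}=as^{-1}$, we have $s^2=1$.

Let $\pi\colon M\to PSO(V)$ be the natural projection. The torus $S_0$ embeds in $PSO(V)$, and $\pi(s)\in S_0$ acts on each $P_j$ by a sign $\eta_j$. The element $a$ acts trivially on these planes. Since $\pi(h)$ is rational, the pair $\pm(\eta_1,\dots,\eta_m)$ is stable under $\mathfrak S_m$.

All the signs are therefore equal. Otherwise a transposition would change exactly two of the $m\ge3$ entries, giving neither $\eta$ nor $-\eta$.

If $d=3$, the common sign is $+1$, since the sign $-1$ would give $s^2=\varepsilon^3\ne1$. If $d=4$ and the sign is $-1$, multiply $s$ by the central involution $(1,-1)$ of $A$, which acts as $-1$ on $V_0$. In every case we obtain $s'\in Ah$ with $s'^2=1$ and $\pi(s')=1$.

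In types $F_4$ and $E_8$, the kernel of $\pi$ is $\{1,\varepsilon\}$. In type $E_7$ it is $SL_2$, whose elements of square 1 are again $1$ and $\varepsilon$. Hence $s'\in A$, and so $h\in A$. ∎

### Step 3. The twisted torus has a rational inverter

Put $a_0=(b/i,\dots,b/i)$. Each component has reduced norm 1, so $a_0\in A(k_0(i))$. Set
$$x_0=\theta a_0.$$
If $i\notin k_0$, the automorphism $i\mapsto-i$ multiplies both $\theta$ and $a_0$ by $\varepsilon$. So in all cases $x_0\in M(k_0)$. It commutes with $\theta$ and inverts $S$.

Let $\tau^4=t$ and $c=\lambda(\tau)$. Each element of $\operatorname{Gal}(k_0(i,\tau)/k_0(t))$ sends $c$ to $c\theta^j$ for some $j$. Since $\theta$ normalizes $S$ and commutes with $x_0$, both
$$S'=cSc^{-1}\subset M\qquad\text{and}\qquad x'=cx_0c^{-1}$$
are defined over $k_0(t)$. Thus $x'\in G(k)$ inverts the $k$-torus $S'$.

### Step 4. No rational involution inverts it

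Suppose that $x\in G(k_0((t)))$ is an involution inverting $S'$. Put $K=k_0((\tau))$ and $\mathcal O=k_0[[\tau]]$. Then $c^{-1}xc$ inverts $S$, so
$$c^{-1}xc=x_0h\qquad\text{with }h\in H(K).$$
Let $\sigma$ be the automorphism $\tau\mapsto i\tau$ of $\bar k_0((\tau))$. It fixes $x$ and $x_0$, and sends $c$ to $c\theta$. Hence
$$\sigma(h)=\theta^{-1}h\theta.\tag{7}$$

We claim that $h\in H(\mathcal O)$. The natural map
$$H\longrightarrow PGL_1(Q)^r\times H/A$$
is an isogeny, hence a finite morphism. By the valuative criterion, it suffices to show that both components of the image of $h$ are integral.

For the first component, $Q$ is a division algebra, so every nonzero element of $Q((\tau))$ is a power of $\tau$ times a unit of $Q[[\tau]]$. Thus $PGL_1(Q)(K)=PGL_1(Q)(\mathcal O)$.

For the second component, $\theta$ inverts the torus $H/A$. By (7), $\sigma(\chi(h))=\chi(h)^{-1}$ for every geometric character $\chi$ of $H/A$. Since $\sigma$ preserves the valuation, every $\chi(h)$ is a unit. This proves the claim.

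Let $h_0\in H(k_0)$ be the reduction of $h$ modulo $\tau$. By (7) it commutes with $\theta$. Lemma 6.2 gives $h_0\in A(k_0)$. Therefore
$$x_0h_0=\theta\cdot(b_1/i,\dots,b_r/i),\qquad b_j\in Q,\quad\operatorname{Nrd}b_j=-1.$$
Reducing the equation $(x_0h)^2=1$ gives the following identity in $A$:
$$1=\varepsilon\cdot(-b_1^2,\dots,-b_r^2)=(b_1^2,\dots,b_r^2).$$
In a division algebra, $b_1^2=1$ forces $b_1=\pm1$. This contradicts $\operatorname{Nrd}b_1=-1$. Theorem C follows in types $F_4$, $E_7$ and $E_8$.

### Step 5. Type $E_6$

Let $G$ be split adjoint of type $E_6$ over $k$, with pinned diagram automorphism $\kappa$. Its fixed group $G_4$ is split of type $F_4$. The subgroup $M=\mathrm{Spin}_9$ of $G_4$ lies, by the standard embedding, in the derived group $\mathrm{Spin}_{10}$ of a split Levi subgroup $J$ of $G$.

Choose a maximal $k$-torus $T$ of $M$ containing the torus $S'$ constructed above for $F_4$. We show that $T$ has the required property in $G$.

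*An element of $G(k)$ inverts $T$.* Every element of $O(V)(k)$ is real in that group [W1]. By Lemma 6.1, some $y\in O(V)(k)$ inverts the image of $T$ in $SO(V)$. Since $\dim V=9$, we may replace $y$ by $-y$ if necessary and assume $y\in SO(V)(k)$. Its conjugation action on $\mathrm{Spin}_9$ inverts $T$.

Because $G$ is adjoint, the centre of $J$ is a split torus. By Hilbert 90, the map $J(k)\to PSO_{10}(k)$ is surjective. Any lift of the image of $y$ inverts $T$.

*No involution of $G(k)$ inverts $T$.* Work over $\bar k$, where $T$ is conjugate in $G_4$ to the standard maximal torus of $G_4$. Thus $T$ contains a cocharacter that is regular in $G$, and $T_6=Z_G(T)$ is a maximal torus.

Let $n\in G_4(\bar k)$ be an involution inverting $T$. One exists because the Chevalley involution of $F_4$ is inner. It negates a regular cocharacter, so it acts on $T_6$ as the longest element of $W(E_6)$. That action is $s\mapsto\kappa(s)^{-1}$.

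Every element of $G(\bar k)$ inverting $T$ has the form $sn$ with $s\in T_6$, and
$$(sn)^2=s\,\kappa(s)^{-1}.$$
So every involution inverting $T$ lies in $G_4$. If it were $k$-rational, it would be an involution of $G_4(k)$ inverting $S'$, contrary to Step 4. This completes the proof of Theorem C. ∎

**Remark.** The $F_4$ example lies in $\mathrm{Spin}_9(k)$. It therefore contradicts Corollaries 5.4 and 6.6 of the arXiv version of [Si]. These assert, in particular, that all semisimple elements of nine-dimensional spin groups over perfect fields of characteristic not 2 are real and strongly real. The proof of Theorem 5.3 there assumes that the norm-one reversers on the eigenspaces can be chosen Galois-equivariantly, which is not always possible.

Indeed, Corollary 5.4 already fails over $\mathbb R$. An element of $SO(7,2)(\mathbb R)$ inverting a compact maximal torus is a product of reflections in three positive vectors and one negative vector. It has spinor norm $-1$, so it does not lift to the real spin group.
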